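\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{{\mathbb A}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\arch}{{\mathbf a}}
\newcommand{\f}{{\mathbf f}}
\newcommand{\p}{{\mathfrak p}}
\newcommand{\OF}{{\mathfrak o}}
\newcommand{\bs}{\backslash}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Res}{Res}
\newcommand{\smat}[4]{\left[\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right]}

\begin{document}

\title[Large values of newforms without Gauss sums]{Large values of newforms on $\GL(2)$ without Gauss sums}
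\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Saha proved that a newform on $\GL_2$ over a number field takes values as large as a power of its level when its central character is ramified enough. We give a short proof of this theorem, including its uniformity at the archimedean places. One matrix identity shows that a translate of the local newvector is supported, in the Kirillov model, on a single small coset. Its $L^2$-norm then forces it to be large. The argument uses no functional equation, $\eps$-factor or character sum, and it gives a somewhat larger exponent than the original one.
\end{abstract}
\maketitle

\section{Introduction}

Let $f$ be a cuspidal newform of level $N$ whose nebentypus has conductor $M$. It may be holomorphic of weight $k\ge1$, or a Maass form of weight $k\in\{0,1\}$. We write $\|f\|_\infty$ and $\|f\|_2$ for the norms of the invariant function $y^{k/2}|f(z)|$ on $\Gamma_0(N)\bs\mathbb H$, taken with respect to the hyperbolic probability measure.

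The ratio $\|f\|_\infty/\|f\|_2$ was once expected to be $N^{o(1)}$ for a fixed archimedean type. Templier \cite{Templier} disproved this for $M=N$. Saha \cite[Theorem A]{Saha} then treated all characters: if $N=\prod p^{n_p}$ and $M=\prod p^{m_p}$, he showed that
\begin{equation}\label{e:saha}
\frac{\|f\|_\infty}{\|f\|_2}\gg N^{-\eps}\prod_p\max\big(p^{\frac12\lfloor\frac{3m_p}2\rfloor-\frac{n_p}2},1\big).
\end{equation}
His main theorem \cite[Theorem 3.3]{Saha} is a version of \eqref{e:saha} over any number field, uniform in the archimedean parameters. We give a simpler proof of that theorem. Over $\Q$, the proof yields the following.

\begin{theoremA}[cf.\ Theorem \ref{t:global}]
Put $M_1=\prod_p p^{\max(0,\,m_p-\lceil n_p/2\rceil)}$. Then
\[
\frac{\|f\|_\infty}{\|f\|_2}\gg_\eps N^{-\eps}M_1^{1/2}.
\]
\end{theoremA}

This contains \eqref{e:saha}, because for $0\le m\le n$ one has
\begin{equation}\label{e:compare}
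m-\Big\lceil\frac n2\Big\rceil=m+\Big\lfloor\frac n2\Big\rfloor-n\ \ge\ \Big\lfloor\frac{3m}2\Big\rfloor-n.
\end{equation}
The inequality can be strict. For $N=p^4$ and $M=p^3$, the product in \eqref{e:saha} is $1$, while $M_1^{1/2}=p^{1/2}$.

As in \cite{Templier,Saha}, the large values come from the local Whittaker newforms, and the difficulty lies in the next statement. By \eqref{e:compare}, it contains both halves of \cite[Theorem B]{Saha}.

\begin{theoremB}[Theorem \ref{t:local}]
Let $F$ be a $p$-adic field with $q$ elements in its residue field. Let $\pi$ be an irreducible admissible representation of $\GL_2(F)$ that is generic and unitarizable, with conductor $q^n$ and central character of conductor $q^m$. Its Whittaker newform, scaled so that $W_\pi(1)=1$, satisfies
\[
\tfrac1{\sqrt2}\,q^{\frac12\max(0,\,m-\lceil n/2\rceil)}\le\sup_{g\in\GL_2(F)}|W_\pi(g)|\le2\,q^{\frac12\lfloor n/2\rfloor}.
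\]
\end{theoremB}

The earlier proofs known to us find a large value of $W_\pi$ by computing it. Templier works from the induced model. Saha expands $W_\pi$ in multiplicative characters on a system of double cosets and finds the coefficients from the local functional equation. He then reduces to principal series by a theorem of Tunnell, and evaluates sums of products of $\eps$-factors in two separate cases. Assing \cite{Assing} continues this computation by $p$-adic stationary phase. His results are finer than ours, since they detect degenerate critical points, and we do not claim that our exponent is the best available when $m<n$.

We compute no value of $W_\pi$ off the diagonal. The $L^2$-norm of the function $y\mapsto W_\pi(\smat y001g)$ does not depend on $g$. For a suitable $g$, the transformation law of $W_\pi$ confines this function to one coset of a small group of units, so it must be large there. This is Proposition \ref{p:lower}, whose proof takes a few lines and is the same for all representations and all residue characteristics.

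Several ingredients have precedents. That a Kirillov function supported on one small coset produces large values is a feature of the minimal vectors of Hu, Nelson and Saha \cite{HNS}. Comtat \cite{Comtat} extracts from Assing's formulas that Whittaker expansions of highly ramified newforms are supported on arithmetic progressions, notes that this is also visible classically, and uses it for upper bounds. The conjugation we perform is the one that determines the period and the parameter of a cusp; see \cite{GHL,CS}. Our observation is that this conjugation and unitarity already prove the lower bound. For the upper bound we use Saha's own idea of comparing local constancy with the $L^2$-norm, but we avoid his Atkin--Lehner relation.

The passage from local to global is that of \cite{Templier,Saha}, through the Rankin--Selberg formula and the convexity bound. To make it uniform at infinity, one needs the archimedean Whittaker functions to grow like some power of their parameters. In \cite[\S3.2]{Saha} this is taken from transition-range asymptotics of Bessel functions, and is only indicated at complex places. We prove it at all archimedean places by comparing three moments (Lemma \ref{l:arch}). The idea of using a high moment is borrowed from Brumley and Templier \cite{BT}. For a fixed archimedean type, this lemma is not needed.

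\section{The size of the local Whittaker newform}\label{s:local}

\subsection{Notation}
In this section $F$ is a non-archimedean local field of characteristic zero. We denote its integers by $\OF$, its prime ideal by $\p=\varpi\OF$ and its valuation by $v$, and we put $q=\#(\OF/\p)$. Let $U_0=\OF^\times$, and $U_r=1+\p^r$ for $r\ge1$. The Haar measure $d^\times y$ on $F^\times$ gives $U_0$ volume $1$, so that
\begin{equation}\label{e:vol}
q^{-r}\le\vol(U_r)\le2q^{-r}\qquad(r\ge0).
\end{equation}
Let $\psi$ be a character of $F$ that is trivial on $\OF$ but not on $\p^{-1}$.

Put $G=\GL_2(F)$, $K=\GL_2(\OF)$, $a(y)=\smat y001$ and $n(x)=\smat1x01$. Let $K_0(\p^r)$ be the group of $\smat abcd\in K$ with $c\in\p^r$, and let $K_1(\p^r)$ be the subgroup on which also $a-1\in\p^r$.

\subsection{The Whittaker newform}
Let $\pi$ be an irreducible admissible representation of $G$ that is generic and unitarizable, with central character $\omega$. Let $n\ge0$ be minimal such that $\pi$ has a non-zero $K_1(\p^n)$-fixed vector, and let $m\ge0$ be minimal such that $\omega$ is trivial on $U_m$. Then $m\le n$. We set
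\[
n_0=\lfloor n/2\rfloor,\qquad n_1=\lceil n/2\rceil,\qquad m_1=\max(0,m-n_1).
\]
By \cite{Casselman}, the $\psi$-Whittaker model of $\pi$ contains exactly one $K_1(\p^n)$-fixed function $W=W_\pi$ with $W(1)=1$. For $n\ge1$ it satisfies
\begin{equation}\label{e:law}
W(a(y)n(x)g\kappa)=\psi(xy)\,\omega(\kappa_{11})\,W(a(y)g)\qquad(\kappa\in K_0(\p^n)),
\end{equation}
where $\kappa_{11}$ is the upper left entry. Indeed, $a(y)n(x)=n(xy)a(y)$ and $\kappa_{11}^{-1}\kappa\in K_1(\p^n)$.

We use two further standard facts. First, the $L^2$ inner product on the Kirillov model of a unitary generic representation is $G$-invariant (see \cite[\S2]{JL}, and \cite[\S2.2]{MV} for all local fields). Thus
\begin{equation}\label{e:unitary}
\int_{F^\times}|W(a(y)g)|^2\,d^\times y=\langle W,W\rangle\quad\text{is independent of }g\in G.
\end{equation}

Second, write $L(s,\tilde\pi)^{-1}=(1-\gamma_1q^{-s})(1-\gamma_2q^{-s})$ with $|\gamma_1|\ge|\gamma_2|$. Then $W(a(y))=0$ for $v(y)<0$, and
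\begin{equation}\label{e:diag}
|W(a(y))|=q^{-j/2}\Big|\sum_{r=0}^j\gamma_1^r\gamma_2^{j-r}\Big|\qquad\text{for }v(y)=j\ge0;
\end{equation}
see \cite{Schmidt}. If $n=0$, then $|\gamma_1\gamma_2|=1$ and $|\gamma_1|<q^{1/2}$. If $n\ge1$, then $\gamma_2=0$ and $|\gamma_1|\le1$, so a geometric series gives
\begin{equation}\label{e:norm}
1\le\langle W,W\rangle\le2\qquad(n\ge1).
\end{equation}

\subsection{The local theorem}
Put $h(\pi)=\sup_{g\in G}|W(g)|$.

\begin{theorem}\label{t:local}
We have $\ 2^{-1/2}q^{m_1/2}\le h(\pi)\le2q^{n_0/2}$.
\end{theorem}

We prove the two inequalities in turn. Only the lower bound is used in Section \ref{s:global}.

\subsection{The upper bound}

\begin{proposition}\label{p:upper}
Let $n\ge1$ and $g\in K$. Then $y\mapsto|W(a(y)g)|$ is constant on the cosets of $U_{n_0}$.
\end{proposition}

\begin{proof}
Write $g=\smat abcd$, and let $u\in U_{n_0}$. For $x\in\OF$, the matrix $g^{-1}n(x)a(u)g$ lies in $K$ and has lower left entry
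\[
c\big((1-u)a-cx\big)/\det g.
\]
If $v(c)\le n_0$, this entry vanishes for $x=(1-u)a/c\in\OF$. Otherwise take $x=0$; the entry then has valuation at least $2n_0+1\ge n$. In both cases $n(x)a(u)g\in gK_0(\p^n)$, and \eqref{e:law} gives $|W(a(yu)g)|=|W(a(y)g)|$.
\end{proof}

By the Iwasawa decomposition, $h(\pi)$ is the supremum of $|W(a(y)g)|$ over $y\in F^\times$ and $g\in K$. So for $n\ge1$, the proposition and \eqref{e:unitary} give $h(\pi)^2\vol(U_{n_0})\le\langle W,W\rangle$. Hence $h(\pi)^2\le2q^{n_0}$ by \eqref{e:vol} and \eqref{e:norm}.

For $n=0$, the function $W$ is $K$-invariant and we use \eqref{e:diag}. The sum $\sum_{r=0}^jt^{2r-j}$ is non-decreasing for $t\ge1$, as one sees by pairing $r$ with $j-r$. Comparing $t=|\gamma_1|$ with $t=q^{1/2}$ gives $|W(a(y))|\le\sum_{r=0}^jq^{r-j}\le2$.

\subsection{The lower bound}
If $m_1=0$, the bound follows from $W(1)=1$.

\begin{proposition}\label{p:lower}
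Suppose that $m_1\ge1$. Put $c=\varpi^{n_1}$ and $g=\smat10c1$. Then $y\mapsto W(a(y)g)$ is supported on a single coset of $U_{m_1}$.
\end{proposition}

\begin{proof}
Since $c^2\in\p^n$, for every $x\in\OF$ we have
\[
g^{-1}n(x)g=\begin{bmatrix}1+cx&x\\-c^2x&1-cx\end{bmatrix}\in K_0(\p^n).
\]
Evaluating $W(a(y)n(x)g)$ in two ways by \eqref{e:law}, we find that every $y$ in the support satisfies
\[
\psi(xy)=\omega(1+cx)\qquad\text{for all }x\in\OF.
\]
Hence any two points $y,y'$ of the support differ by an element of $\OF$. Moreover, $\omega$ is non-trivial on $U_{m-1}=1+c\,\p^{m_1-1}$. So $\psi$ is non-trivial on $y\,\p^{m_1-1}$, which means that $v(y)\le-m_1$. Therefore $y'/y\in1+y^{-1}\OF\subset U_{m_1}$.
\end{proof}

Applying \eqref{e:unitary} with this $g$, we obtain
\[
1\le\langle W,W\rangle\le h(\pi)^2\vol(U_{m_1})\le2q^{-m_1}h(\pi)^2.
\]
This completes the proof of Theorem \ref{t:local}.

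\begin{remark}
If $m=n\ge2$, then $m_1=n_0$, and the two propositions give the exact value $h(\pi)^2=\langle W,W\rangle/\vol(U_{n_0})$. This is the case studied by Templier.
\end{remark}

\section{The global lower bound}\label{s:global}

\subsection{Notation}
From now on $F$ is a number field with adele ring $\A$, and $G=\GL_2$. Let $\arch$ and $\f$ be the sets of infinite and finite places. Local objects carry a subscript $v$. Let $\psi$ be the standard character of $F\bs\A$. Thus $\psi_v(x)=e^{2\pi i\operatorname{Tr}_{F_v/\R}(x)}$ for $v\in\arch$, and $\psi_v$ has conductor $\p_v^{-d_v}$ for $v\in\f$, where $\p_v^{d_v}$ is the local different.

Let $\pi=\otimes_v\pi_v$ be an irreducible unitary cuspidal automorphic representation of $G(\A)$, and put
\[
N=\prod_{v\in\f}q_v^{n_v},\qquad M=\prod_{v\in\f}q_v^{m_v},\qquad M_1=\prod_{v\in\f}q_v^{\max(0,\,m_v-\lceil n_v/2\rceil)}.
\]
The norm $\|\cdot\|_2$ is taken on $\A^\times G(F)\bs G(\A)$. We give this quotient, and also $F\bs\A$, volume $1$, and we fix Haar measures on $\R^\times$ and $\C^\times$. Other normalizations only change constants depending on $F$.

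\subsection{The archimedean places}
Let $v\in\arch$, and let $K_v$ be $O(2)$ or $U(2)$. Here $|t|$ is the usual modulus and $|t|_v=|t|^{[F_v:\R]}$. The representation $\pi_v$ is the generic constituent of the representation induced from two characters
\[
\chi_j(t)=|t|_v^{s_j}(t/|t|)^{l_j}\qquad(j=1,2).
\]
Here $s_1+s_2\in i\R$, and $l_1\ge l_2$ are integers, taken in $\{0,1\}$ if $v$ is real. Put $s=s_1-s_2$. There are three cases.
\begin{itemize}
\item[] \textbf{Case 1.} $v$ is real and $\pi_v$ is a principal series. Put $k=l_1-l_2$.
\item[] \textbf{Case 2.} $v$ is real and $\pi_v$ is a discrete series, of weight $k=s+1\ge2$.
\item[] \textbf{Case 3.} $v$ is complex. Put $k=l_1-l_2$.
\end{itemize}
In Cases 1 and 3, unitarity implies that either $s\in i\R$, or $k=0$ and $s$ is real. In the latter event $|s|\le\frac12$, since $|\Re s_j|\le\frac7{64}$ by \cite{BB}.

At a real place, a \emph{lowest weight vector} is a non-zero vector of weight $k$ for $SO(2)$. At a complex place, it is a non-zero vector in the minimal $K_v$-type, which has dimension $k+1$, on which $\operatorname{diag}(e^{i\theta},e^{-i\theta})$ acts by $e^{ik\theta}$. It is unique up to scalars. Let $W_v$ be such a vector in the $\psi_v$-Whittaker model, with $\langle W_v,W_v\rangle$ as in \eqref{e:unitary}. Following \cite{Saha}, put
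\[
\eta_v=\frac{\sup_g|W_v(g)|}{\langle W_v,W_v\rangle^{1/2}},\qquad h(\pi_v)=1+\eta_v,\qquad h(\pi_\infty)=\prod_{v\in\arch}h(\pi_v).
\]

For $y>0$, consider the average
\[
\Phi(y)=\int_{K_v}\Big|W_v\Big(a\Big(\frac y{2\pi[F_v:\R]}\Big)\kappa\Big)\Big|^2d\kappa
\]
with respect to the probability measure. After scaling $W_v$, the classical formulas for Whittaker functions \cite[\S\S5--6]{JL} read
\begin{equation}\label{e:Phi}
\Phi(y)=\begin{cases}
y^{1+k}\,|K_{(k+s)/2}(y)|^2&\text{in Case 1,}\\[2pt]
y^ke^{-2y}&\text{in Case 2,}\\[2pt]
y^{2+k}\sum_{r=0}^k\binom kr|K_{s+k/2-r}(y)|^2&\text{in Case 3.}
\end{cases}
\end{equation}
At a real place the average is just over the two points $a(\pm y/2\pi)$. For $k=1$, the moduli there are proportional to $y\,|K_{(s-1)/2}(y)\pm K_{(s+1)/2}(y)|$, and the two Bessel functions are complex conjugates. At a complex place, Schur orthogonality turns the average into a sum over an orthonormal basis of the minimal $K_v$-type.\footnote{Up to a common scalar and phases, the basis of weight vectors is given for $y>0$ by $\binom kr^{1/2}\chi_1(y)\,y\int_{\C^\times}(y\bar t)^{k-r}t^{-r}e^{-2\pi(|yt|^2+|t|^{-2})}\chi_1\chi_2^{-1}(t)\,d^\times t$. The substitution $u=y|t|^2$ turns this into a constant times $\binom kr^{1/2}y^{s_1+s_2+1+k/2}K_{s+k/2-r}(4\pi y)$. We record this because the power of $y$ differs from the one printed in \cite[\S3.2]{Saha}.}

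\begin{lemma}\label{l:arch}
Put $T_v=1+k+|s|$. Then $\eta_v\gg T_v^{1/8}$. In particular, $\eta_v\gg h(\pi_v)$ and $T_v\ll h(\pi_v)^8$.
\end{lemma}

\begin{proof}
Let $H=\sup\Phi$, and let $I_j=\int_0^\infty\Phi(y)y^{2j}\,dy/y$ for integers $j\ge0$. Clearly $H\le\sup|W_v|^2$. Averaging \eqref{e:unitary} over $K_v$ shows that $\langle W_v,W_v\rangle$ is a fixed multiple of $I_0$. So it suffices to prove that $H/I_0\gg T_v^{1/4}$.

Let $J\ge1$. Splitting the integral $I_J$ at $y^{2J}=R$ gives $I_J\le HR/(2J)+I_{2J}/R$. With $R=2I_{2J}/I_J$, this becomes
\begin{equation}\label{e:moments}
\frac H{I_0}\ge\frac J2\cdot\frac{I_J^2}{I_0I_{2J}}.
\end{equation}

To compute the moments we use \cite[6.576.4]{GR}: for real $w>|\Re\mu|$,
\[
\int_0^\infty|K_\mu(y)|^2y^{2w}\frac{dy}y=\frac{4^w}{8\,\Gamma(2w)}\prod_\pm\Gamma(w\pm\Re\mu)\,\Gamma(w\pm i\Im\mu).
\]
Together with \eqref{e:Phi}, and the duplication formula in Case 2, this shows that $I_j$ is $b_j\Gamma(j+\alpha)\Gamma(j+\beta)$ times a factor independent of $j$, where
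\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|c|c|c}
&\alpha,\ \beta&b_j&\rho_j=b_{j+1}/b_j\\\hline
\text{Case 1}&\frac{1+k\pm s}2&4^jB(j+\frac12,j+\frac12+k)&\frac{2j+1}{2j+2}\\
\text{Case 2}&\frac k2,\ \frac{k+1}2&1&1\\
\text{Case 3}&1+\frac k2\pm s&4^jB(j+1,j+1)&\frac{2j+2}{2j+3}
\end{array}
\]
Here $B$ is the beta function. In Case 3 we used
\[
\sum_{r=0}^k\binom krB(j+1+r,\,j+1+k-r)=B(j+1,j+1),
\]
which is the binomial theorem under the beta integral.

In every case $\alpha$ and $\beta$ have positive real part and modulus at least $T_v/6$; this is where $|s|\le\frac12$ is needed for complementary series. Hence $|j+J+\alpha|\le(1+6J/T_v)|j+\alpha|$, and likewise for $\beta$. Also $\frac12\le\rho_j\le1$ and $\rho_j^2\ge j/(j+1)$, so that $\rho_0\cdots\rho_{J-1}\ge1/(2\sqrt J)$. Since $I_{j+1}/I_j=\rho_j|j+\alpha||j+\beta|$, it follows that
\[
\frac{I_J^2}{I_0I_{2J}}=\prod_{j=0}^{J-1}\frac{\rho_j\,|j+\alpha|\,|j+\beta|}{\rho_{j+J}\,|j+J+\alpha|\,|j+J+\beta|}\ge\frac{e^{-12J^2/T_v}}{2\sqrt J}.
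\]
Taking $J=\lceil T_v^{1/2}\rceil$ in \eqref{e:moments} gives $H/I_0\gg T_v^{1/4}$.
\end{proof}

\subsection{The main theorem}
A \emph{newform} in $\pi$ is a non-zero pure tensor $\phi=\otimes_v\phi_v$ such that $\phi_v$ is $K_1(\p_v^{n_v})$-fixed for $v\in\f$ and is a lowest weight vector for $v\in\arch$.

\begin{theorem}\label{t:global}
Let $\phi\in\pi$ be a newform with $\|\phi\|_2=1$. For every $\eps>0$,
\[
\sup_{g\in G(\A)}|\phi(g)|\gg_{F,\eps}h(\pi_\infty)^{1-\eps}N^{-\eps}M_1^{1/2}.
\]
\end{theorem}

By \eqref{e:compare}, we have
\[
M_1^{1/2}\ge\prod_{v\in\f}\max\big(q_v^{\frac12\lfloor\frac{3m_v}2\rfloor-\frac{n_v}2},1\big).
\]
The right side equals $M^{3/4}N^{-1/2}$ if $m_v$ is even and $2n_v\le3m_v$ for all $v\in\f$. So Theorem \ref{t:global} implies both assertions of \cite[Theorem 3.3]{Saha}. Theorem A follows on taking $F=\Q$ and letting $\phi$ be the adelic lift of $f/\|f\|_2$, since $h(\pi_\infty)\ge1$.

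\subsection{Proof of Theorem \ref{t:global}}
For $v\in\f$, put $W_v(g)=W_{\pi_v}(a(\varpi_v^{d_v})g)$, where $W_{\pi_v}$ is the function of Section \ref{s:local} for the character $x\mapsto\psi_v(\varpi_v^{-d_v}x)$. This is a newvector in the $\psi_v$-Whittaker model, with the same supremum and norm as $W_{\pi_v}$. By uniqueness of Whittaker models, there is a constant $c_\phi\ne0$ with
\[
\int_{F\bs\A}\phi(n(x)g)\psi(-x)\,dx=c_\phi\prod_vW_v(g_v).
\]
Let $S_\f$ be the set of $v\in\f$ with $n_v\ge1$, and let $S=S_\f\cup\arch$. We use repeatedly that $C^{\#S_\f}\ll_{C,F,\eps}N^\eps$ for any constant $C\ge1$.

For $v\notin S$ choose $g_v=a(\varpi_v^{-d_v})$, so that $W_v(g_v)=1$. Let $g_v$ vary freely for $v\in S$. The lower bound of Theorem \ref{t:local} then gives
\begin{equation}\label{e:sup}
\sup|\phi|\ge|c_\phi|\prod_{v\in S}\sup|W_v|\gg_{F,\eps}|c_\phi|\,N^{-\eps}M_1^{1/2}\prod_{v\in\arch}\sup|W_v|.
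\end{equation}

It remains to bound $|c_\phi|$ from below, for which we quote two standard results. The Rankin--Selberg formula \cite[Lemma 2.2.3]{MV} states that
\begin{equation}\label{e:RS}
\|\phi\|_2^2=c_F\,|c_\phi|^2\,\frac{\Res_{s=1}L^S(s,\pi\times\tilde\pi)}{\zeta_F^S(2)}\prod_{v\in S}\langle W_v,W_v\rangle.
\end{equation}
Here $c_F>0$ depends only on $F$, and a superscript lists the places omitted from an Euler product. The convexity bound (see \cite{Li}, and \cite[\S3]{HT} for number fields) states that
\begin{equation}\label{e:convex}
\Res_{s=1}L^{\arch}(s,\sigma\times\tilde\sigma)\ll_{F,\eps}C(\sigma)^\eps
\end{equation}
for every unitary cuspidal representation $\sigma$ of $G(\A)$, where $C(\sigma)$ is the analytic conductor.

We apply \eqref{e:convex} to a twist $\sigma=\pi\otimes\chi$, which has the same Rankin--Selberg $L$-function as $\pi$. The unit group of $F$ is discrete in $\prod_{v\in\arch}F_v^\times$, so the unitary characters trivial on it form a cocompact subgroup of the dual group. Each of them extends to a unitary Hecke character unramified at all finite places. We may therefore choose such a $\chi$ for which the unitary part of $\chi_v\chi_{2,v}$ lies, for each $v\in\arch$, in a compact set depending only on $F$. The parameters $s_j,l_j$ of $\sigma_v$ are then $O_F(T_v)$. By Lemma \ref{l:arch},
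\[
C(\sigma)\ll_FN\prod_{v\in\arch}T_v^{O(1)}\ll_FN\,h(\pi_\infty)^{O(1)}.
\]

For $v\in S_\f$ we have $\langle W_v,W_v\rangle\le2$ by \eqref{e:norm}. We also have $|L(1,\pi_v\times\tilde\pi_v)|^{-1}\le16$, because this Euler factor has degree at most $4$ and no pole in $\Re s>1$. Since $\zeta_F^S(2)\ge1$, it follows from \eqref{e:RS} and \eqref{e:convex} that
\[
|c_\phi|\gg_{F,\eps}\big(N\,h(\pi_\infty)\big)^{-\eps}\prod_{v\in\arch}\langle W_v,W_v\rangle^{-1/2}.
\]
Inserting this in \eqref{e:sup} and renaming $\eps$, we get
\[
\sup|\phi|\gg_{F,\eps}\big(N\,h(\pi_\infty)\big)^{-\eps}M_1^{1/2}\prod_{v\in\arch}\eta_v.
\]
Finally, $\prod_{v\in\arch}\eta_v\gg_Fh(\pi_\infty)$ by Lemma \ref{l:arch}. \qed

\end{document}
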